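\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.4in]{geometry}
\usepackage[linktocpage=true, colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem*{maintheorem*}{Main Theorem}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\res}{\upharpoonright}
\newcommand{\cs}{{}^{\omega_1}2}
\newcommand{\seq}{{}^{<\omega_1}2}
\newcommand{\LP}{L(\mathcal P(\omega_1))}

\begin{document}

\title{A Perfect Set Theorem with Kurepa Trees}
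\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
	We prove that it is consistent that there is a Kurepa tree $T$ such that every subset of
	$\cs$ in $\LP$ with more than $\omega_1$ elements contains a closed copy of the branch space
	$[T]$ and can be mapped continuously onto $\cs$.
	In this model \textsf{CH} holds and every Kurepa tree is strong, which answers a question of Krueger.
	More generally, all subsets of $\cs$ in $\LP$ satisfy the open graph dichotomy with $[T]$ in
	place of $\cs$. The value of $2^{\omega_1}$ can be arbitrarily large.
	The proof uses one inaccessible cardinal, and we show that this is necessary for the
	result about $\LP$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article is about definable subsets of the space $\cs$ in models which contain Kurepa trees.
The basic open subsets of $\cs$ are the cones $O_u = \{ x \in \cs : u \subseteq x \}$, where $u \in \seq$.
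For a tree $S$ of height $\omega_1$, we write $[S]$ for the space of its cofinal branches,
in which a basic open set consists of the branches passing through a given node.
The tree $S$ is a \emph{Kurepa tree} if its levels are countable and $|[S]| > \omega_1$.

In Solovay's model, every uncountable definable set of reals contains a copy of the Cantor
space (\cite{solovay}).
Schlicht proved the analogue of this theorem one cardinal higher.
After the L\'{e}vy collapse of an inaccessible cardinal to $\omega_2$, every subset of $\cs$ which
is definable from an $\omega_1$-sequence of ordinals either has size at most $\omega_1$ or
contains a closed copy of $\cs$ (\cite{schlicht}).
Schlicht and Szir\'{a}ki showed that in the same model these sets satisfy the higher version of
Feng's open graph dichotomy (\cite{feng}, \cite{ss}).
The basic obstruction to such theorems is a Kurepa tree, whose branches form a large closed set
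containing no closed copy of $\cs$ (see \cite{mv}).

A Kurepa tree can nevertheless resemble a perfect set in another way.
Let us call a topological space \emph{strong} if it can be mapped continuously onto $\cs$.
Following Bergfalk, Chodounsk\'{y}, Guzm\'{a}n, and Hru\v{s}\'{a}k, a Kurepa tree $S$ is
\emph{strong} if $[S]$ is.
Krueger \cite{krueger} answered their question by forcing a strong Kurepa tree, and he showed that
the usual generic Kurepa tree is not strong.
He asked whether it is consistent with \textsf{CH} that Kurepa trees exist and
all of them are strong (\cite[Question 8.6]{krueger}).

We obtain a positive answer as a special case of a theorem about all definable sets.
It says that the theorems of Schlicht and Szir\'{a}ki can hold in the presence of Kurepa trees,
with a single strong Kurepa tree taking over the role of the Cantor space.
An \emph{open graph} on a space $X$ is a symmetric irreflexive relation which is open in $X \times X$.
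A subset of $X$ is a \emph{clique} if any two distinct members of it are related, and is
\emph{independent} if no two are.

\begin{maintheorem*}
	Assume $\Diamond$. Let $\kappa$ be inaccessible and let $\lambda \ge \kappa$ be a cardinal with
	$\lambda^{<\kappa} = \lambda$.
	Then there are an $\omega_1$-tree $T$ and a $\kappa$-c.c.\ forcing poset which adds no countable
	sequences of ordinals and forces the following.
	\begin{enumerate}
		\item $\omega_2 = \kappa$, $2^{\omega_1} = \lambda$, and $T$ is a strong Kurepa tree.
		\item For every $X \subseteq \cs$ in $\LP$ and every open graph on $X$, either $X$ is a union of
		$\omega_1$-many independent sets, or $X$ contains a clique which is closed in $\cs$ and
		homeomorphic to $[T]$.
		\item Every $X \subseteq \cs$ in $\LP$ of size greater than $\omega_1$ contains a closed copy of
		$[T]$ and is strong.
		\item Every Kurepa tree is strong.
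	\end{enumerate}
\end{maintheorem*}

The model $\LP$ contains all closed, analytic, and projective subsets of $\cs$ in the sense of
generalized descriptive set theory.
We also prove that (3), together with \textsf{CH}, implies that $\omega_2$ is inaccessible in $L$.

Several earlier models restrict the large closed sets while keeping Kurepa trees.
Komj\'{a}th \cite{komjath} found a model with Kurepa trees in which all of them have Aronszajn
subtrees, and Lamei Ramandi and Todorcevic \cite{rt} obtained such a model from one inaccessible.
Shelah and Jin \cite{sj} found a model of \textsf{CH} and $2^{\omega_1} > \omega_2$ with Kurepa trees,
in which a tree of height and size $\omega_1$ has either at most $\omega_1$-many or
$2^{\omega_1}$-many cofinal branches.
Both conclusions follow from the main theorem (see Section 8).
Lamei Ramandi \cite{ramandi} forced a Kurepa tree which is minimal among its own Kurepa subtrees
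with respect to club embeddings.
Lambie-Hanson and Stejskalov\'{a} \cite{ls} obtained a weakened perfect set property for closed
subsets of ${}^{\omega_2}\omega_2$ in a model with $\omega_2$-Kurepa trees.

The proof draws on the following ideas.
The tree $T$ is defined from a $\Diamond$-sequence in the manner of Solovay's Kurepa tree in $L$.
The class of forcings in Section 3 combines Shelah's oracles with his notion of completeness
(\cite[Chapters IV and V]{shelah}), and the iteration in Section 6 uses his device of restricted memory.
The forcing in Section 4 is a variation of the one in \cite[Section 5]{krueger}.
The plan of adding a tree of conditions all of whose branches have well-behaved quotients is due to
Schlicht \cite{schlicht}.
His argument uses $\sigma$-closed forcings, which never add cofinal branches to an $\omega_1$-tree.
Our main task is to find a larger class for which this plan can be carried out along
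a tree with countable levels.

All forcing posets are preorders with a largest element.
If $S \subseteq \seq$ is downwards closed, we identify $[S]$ with the closed set of all $x \in \cs$
whose proper initial segments are in $S$, and we write $S_\delta$ for $S \cap {}^{\delta}2$.

\section{Strong and Non-Strong Sets}

We start with two simple facts about strong sets, and use them to show that the main theorem
requires an inaccessible cardinal.

\begin{lemma}\label{extend}
	Suppose that $Z \subseteq X \subseteq \cs$, where $Z$ is closed in $\cs$ and strong.
	Then $X$ is strong.
\end{lemma}

\begin{proof}
	Let $f : Z \to \cs$ be continuous and surjective.
	It is enough to extend $f$ to a continuous function $F : \cs \to \cs$.
	If $O_u \cap Z \ne \emptyset$, let $h(u)$ be the longest $v$ such that $\dom(v) \le \dom(u)$ and
	$f[O_u \cap Z] \subseteq O_v$. The function $h$ is monotone.
	For $y \notin Z$, the set of $\beta$ for which $h(y \res \beta)$ is defined is bounded in $\omega_1$.
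	Let $F(y)$ be the union of these values $h(y \res \beta)$, followed by zeros.

	Then $F$ is locally constant outside of $Z$.
	Consider $z \in Z$ and $\gamma < \omega_1$.
	Since $f$ is continuous, there is $\beta$ with $f(z) \res \gamma \subseteq h(z \res \beta)$,
	and $h(z \res \beta) \subseteq F(y)$ for all $y \in O_{z \res \beta}$.
	So $F$ is continuous at $z$.
\end{proof}

The next lemma is the classical argument about Luzin sets.

\begin{lemma}\label{luzin}
	Assume \textsf{CH}. If $X \subseteq \cs$ meets every closed nowhere dense set in at most
	$\omega_1$-many points, then $X$ is not strong.
\end{lemma}

\begin{proof}
	Let $F : X \to \cs$ be continuous and let $D$ be a dense subset of $X$ of size at most $\omega_1$.
	Since $\cs$ is homeomorphic to its square, it can be partitioned into $2^{\omega_1}$-many closed sets of
	size $2^{\omega_1}$. One of them, say $Z$, is disjoint from $F[D]$.
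	The set $F^{-1}(Z)$ is closed in $X$ and misses $D$, so it is nowhere dense in $\cs$.
	Hence it has size at most $\omega_1$, and $Z$ is not contained in the range of $F$.
\end{proof}

\begin{thm}\label{lower}
	Assume that \textsf{CH} holds and that every subset of $\cs$ in $\LP$ of size greater than $\omega_1$
	is strong. Then $\omega_2$ is inaccessible in $L$.
\end{thm}

\begin{proof}
	Otherwise $\omega_2$ is a successor cardinal in $L$, so there is $A \subseteq \omega_1$ such that
	$L[A]$ contains an enumeration of $\seq$ in order type $\omega_1$ and
	computes $\omega_1$ and $\omega_2$ correctly.
	The set $X = \cs \cap L[A]$ is in $\LP$ and has size $\omega_2$, so there is a continuous
	surjection $F : X \to \cs$.
	Let $B \subseteq \omega_1$ code both $A$ and $\{ (u,v) : F[O_u \cap X] \subseteq O_v \}$.
	Then $F(x) \in L[B]$ for all $x \in X$, and therefore $\mathcal P(\omega_1) \subseteq L[B]$.

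	In $L[B]$ we have $2^{\omega_1} = \omega_2$. Working there, list the closed nowhere dense sets as
	$\langle C_\xi : \xi < \omega_2 \rangle$.
	Since $\cs$ is not a union of $\omega_1$-many nowhere dense sets, we can choose distinct points
	$x_\xi \notin \bigcup_{\eta < \xi} C_\eta$ for $\xi < \omega_2$.
	The set of these points is in $\LP$. Every closed set of $V$ belongs to $L[B]$,
	so by Lemma \ref{luzin} this set is not strong, which is a contradiction.
\end{proof}

\section{The Main Ideas}

In this section we use one sequence of countable models to define both the tree $T$ and a class of forcings.
The tree contains a limit node when the sequence guesses it, and the forcings are required to have
lower bounds for those generic filters which the sequence guesses.

\begin{definition}
	An \emph{oracle} is a sequence $N = \langle N_\delta : \delta < \omega_1 \rangle$ of countable
	elementary substructures of $H(\omega_1)$ satisfying:
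	\begin{enumerate}
		\item $\delta \in N_\delta$, and $N_\gamma \subseteq N_\delta$ whenever $\gamma < \delta$;
		\item for every $B \subseteq \omega_1 \times \omega_1$, there are stationarily many $\delta$ such that
		$B \cap (\delta \times \delta) \in N_\delta$.
	\end{enumerate}
\end{definition}

Each $N_\delta$ is transitive.
An oracle exists if $\Diamond$ holds, and its existence implies \textsf{CH}.
From now on $N$ denotes a fixed oracle.

\begin{definition}
	Let $T$ be the set of $t \in \seq$ such that $t \res \delta \in N_\delta$ for all $\delta \le \dom(t)$.
\end{definition}

\begin{lemma}\label{tree}
	The set $T$ is downwards closed, has countable levels, and is closed under concatenation.
	The constant function with value $0$ is in $[T]$.
\end{lemma}

\begin{proof}
	Let $s, t \in T$ and $\delta = \dom(s) + \xi$, where $\xi \le \dom(t)$.
	Then $s$ and $t \res \xi$ are in $N_\delta$, and hence so is
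	$(s^\frown t) \res \delta = s^\frown (t \res \xi)$. The other statements are clear.
\end{proof}

By a \emph{model} we mean a countable set $M$ with $N \in M \prec H(\chi)$ for some regular $\chi > \omega_1$.
We write $\delta_M$ for $M \cap \omega_1$ and $\pi_M : M \to \bar M$ for the transitive collapse.
Note that $\pi_M$ is the identity on $M \cap H(\omega_1)$.
For a poset $\R \in M$, an \emph{$M$-generic filter on $\R$} is a filter on $\R \cap M$ which meets
every dense subset of $\R$ lying in $M$.

\begin{definition}\label{complete}
	An $M$-generic filter $g$ is \emph{captured} if $\bar M$ and $\pi_M[g]$ are members of $N_{\delta_M}$.
	A poset $\R$ is \emph{$N$-complete} if there are a regular $\theta > \omega_1$ with
	$\mathcal P(\R) \in H(\theta)$ and a club $C$ of models $M \prec H(\theta)$ containing $\R$,
	such that for all $M \in C$, every captured $M$-generic filter on $\R$ has a lower bound in $\R$.
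\end{definition}

We use the following two observations repeatedly.
Let $g$ be a captured $M$-generic filter on $\R$ and let $\delta = \delta_M$.
\begin{enumerate}
	\item[(A)] Anything definable in $H(\omega_1)$ from $\bar M$, $\pi_M[g]$, and other members of $N_\delta$
	is in $N_\delta$. For example, if $\dot B \in M$ is a name for a subset of $\omega_1 \times \omega_1$,
	then the set of pairs in $\delta \times \delta$ which some member of $g$ forces into $\dot B$ is in $N_\delta$.
	\item[(B)] If $Z \in M$ is transitive, then the transitive collapse of $M \cap Z$ is the restriction
	of $\pi_M$, and its range is $\pi_M(Z)$, which is in $N_\delta$.
\end{enumerate}

\begin{lemma}\label{allmodels}
	Suppose that $\theta$ and $C$ witness that $\R$ is $N$-complete, and $H(\theta), C \in H(\chi)$.
	Then for every model $M \prec H(\chi)$ with $\R \in M$, every captured $M$-generic filter on $\R$
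	has a lower bound.
\end{lemma}

\begin{proof}
	By elementarity we may assume that $H(\theta)$ and $C$ are in $M$.
	Then $M' = M \cap H(\theta)$ is in $C$ and $\delta_{M'} = \delta_M$.
	By (B), a captured $M$-generic filter on $\R$ is a captured $M'$-generic filter.
\end{proof}

Every $\sigma$-closed poset is $N$-complete.
By Lemma \ref{allmodels} and (A), $N$-completeness is preserved by isomorphisms and by passing to the
part of a poset below a condition.

\begin{lemma}\label{distributive}
	Let $\R$ be $N$-complete. Then the intersection of countably many dense open subsets of $\R$ is dense,
	so $\R$ adds no countable sequences of members of $V$. Moreover, $\R$ forces that $N$ is an oracle.
\end{lemma}

\begin{proof}
	Let $\chi$ be large. We first show that any $x \in H(\chi)$ belongs to a model $M \prec H(\chi)$ with
	$\bar M \in N_{\delta_M}$.
	Fix $Y \prec H(\chi)$ of size $\omega_1$ with $\omega_1 \cup \{ x, N \} \subseteq Y$ and
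	a bijection $f : \omega_1 \to Y$. Let $B = \{ (\xi,\eta) : f(\xi) \in f(\eta) \}$.
	For club many $\delta$, the set $M = f[\delta]$ is a model containing $x$ with $\delta_M = \delta$.
	For one of these $\delta$, the relation $B \cap (\delta \times \delta)$ is in $N_\delta$,
	and hence so is its transitive collapse $\bar M$.

	Now let $r \in \R$ and let $D_n$ be dense open for $n < \omega$.
	Choose $M$ as above containing $\R$, $r$, and $\langle D_n : n < \omega \rangle$, and let $\delta = \delta_M$.
	As $N_\delta \prec H(\omega_1)$, there is in $N_\delta$ an $\bar M$-generic filter on $\pi_M(\R)$
	containing $\pi_M(r)$. Its preimage $g$ is a captured $M$-generic filter, so it has a lower bound $r^*$.
	Then $r^* \le r$ and $r^* \in \bigcap_n D_n$.

	In particular, $\R$ preserves $H(\omega_1)$.
	Suppose that $M$ also contains names $\dot B$ for a subset of $\omega_1 \times \omega_1$ and $\dot C$
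	for a club subset of $\omega_1$.
	Then $r^*$ forces that $\dot C \cap \delta$ is unbounded in $\delta$, and so that $\delta \in \dot C$.
	By (A), it forces that $\dot B \cap (\delta \times \delta) \in N_\delta$.
\end{proof}

\begin{lemma}\label{twostep}
	Suppose that $\R$ forces that $N$ is an oracle and $\dot \s$ is $N$-complete.
	Let $\chi$ be sufficiently large, let $M \prec H(\chi)$ be a model containing $\R$, $\dot \s$, and $\R * \dot \s$,
	and let $h$ be a captured $M$-generic filter on $\R * \dot \s$.
	Then the set $h_0$ of first coordinates of members of $h$ is a captured $M$-generic filter on $\R$.
	For every lower bound $r$ of $h_0$, there is $\dot s$ such that $(r,\dot s)$ is a lower bound of $h$.
\end{lemma}

\begin{proof}
	The first statement follows from (A).
	Let $G$ be a generic filter on $\R$ with $r \in G$. Then $G \cap M = h_0$.
	By the standard facts about master conditions, $M[G] \prec H(\chi)^{V[G]}$, $\delta_{M[G]} = \delta_M$, and
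	$$
	\pi_{M[G]}(\tau^G) = \pi_M(\tau)^{\pi_M[h_0]}
	$$
	for every $\R$-name $\tau \in M$.
	The set $k = \{ \tau^G : \exists q \ ((q,\tau) \in h) \}$ is an $M[G]$-generic filter on $\dot \s^G$.
	By the displayed equation, the collapse of $M[G]$ and the image of $k$ are definable
	from $\bar M$, $\pi_M(\R)$, and $\pi_M[h]$. So $k$ is captured, and it has a lower bound by
	Lemma \ref{allmodels} applied in $V[G]$.
	As $G$ was arbitrary, there is a name $\dot s$ which $r$ forces to be such a lower bound.
\end{proof}

We end the section with a criterion for a quotient to be $N$-complete.
Suppose that $\dot g$ is a $\q$-name for a $V$-generic filter on a poset $\R$, $H$ is generic on $\q$,
and $g = \dot g^H$. Let $\q / g$ be the suborder of $\q$ consisting of those $q$ such that for no $r \in g$
does $q$ force that $r \notin \dot g$.
We recall two standard facts: $H$ is a $V[g]$-generic filter on $\q / g$, and for every dense set
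$D \subseteq \q$ in $V$, the set $D \cap (\q / g)$ is dense in $\q / g$.

\begin{lemma}\label{quotient}
	Let $\R$ be $N$-complete and let $\dot g$ be a $\q$-name for a $V$-generic filter on $\R$.
	Suppose that for some large $\theta$ there is a club $C$ of models $M \prec H(\theta)$ with the following
	property. Whenever $h$ is a captured $M$-generic filter on $\q$ and $r$ is a lower bound of
	$$
	g_h = \{ a \in \R \cap M : \exists q \in h \ (q \Vdash a \in \dot g) \},
	$$
	there is a lower bound of $h$ which forces that $r \in \dot g$.
	Then for every generic filter $H$ on $\q$, letting $g = \dot g^H$, the poset $\q / g$ is $N$-complete in $V[g]$.
\end{lemma}

\begin{proof}
	Work in $V[g]$. Let $\chi$ be large and let $M^* \prec H(\chi)$ be a model containing
	$H(\theta)^V$, $C$, $\q$, $\R$, $\dot g$, and $\q / g$.
	Let $h$ be a captured $M^*$-generic filter on $\q / g$. We find a lower bound of $h$ in $\q / g$.

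	By Lemma \ref{distributive}, $h \in V$ and $C$ is still club in the set of countable subsets of $H(\theta)^V$.
	So $M = M^* \cap H(\theta)^V$ is in $C$.
	Since $\q / g$ is upwards closed in $\q$, the second fact above shows that $h$ is an $M$-generic filter on $\q$.
	It is captured by (B).
	As $h \subseteq \q / g$, each member of $g_h$ is compatible with every member of $g$, and so is in $g$.
	The set $g_h$ is countable, so by Lemma \ref{distributive} there is $r_0 \in g$ which, for each $a \in g_h$,
	is either below $a$ or incompatible with $a$. Thus $r_0$ is a lower bound of $g_h$.

	In $V$, let $D$ be the set of $r \in \R$ for which there is a lower bound $q$ of $h$ such that
	for no $r' \le r$ does $q$ force that $r' \notin \dot g$.
	We claim that $D$ is dense below $r_0$.
	Given $r_1 \le r_0$, the hypothesis provides a lower bound $q$ of $h$ which forces that $r_1 \in \dot g$.
	Since $\dot g$ is forced to be generic, the set $\{ r' : q \Vdash r' \notin \dot g \}$ is not dense below $r_1$.
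	So some $r \le r_1$ is in $D$, as witnessed by $q$.

	Fix $r \in D \cap g$ with witness $q$. If $q$ forced some $a \in g$ to be outside of $\dot g$,
	it would force the same about a common extension of $a$ and $r$. Hence $q \in \q / g$.
\end{proof}

\section{Adding a Branch}

We need two kinds of $N$-complete forcings. The first kind serves to make $T$ strong.

Fix a special Aronszajn tree $A$ which is a downwards closed subtree of $\seq$.
Assuming $\Diamond$, we can choose the oracle so that $A_\delta \subseteq N_\delta$ for all $\delta$.
We assume from now on that this has been done, so that $A \subseteq T$.
Being special, $A$ has an uncountable antichain, and it has no cofinal branch in any extension which preserves $\omega_1$.
Using \textsf{CH}, fix pairwise incomparable nodes $a_s \in A$, indexed by the nonempty $s \in \seq$.

\begin{definition}
	Let $\xi \le \omega_1$ and let $\langle s_i : i < \xi \rangle$ be a sequence of nonempty members of $\seq$.
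	The concatenation $w$ of $\langle a_{s_i} : i < \xi \rangle$ is called a \emph{word},
	and $\val(w)$ denotes the concatenation of $\langle s_i : i < \xi \rangle$.
	Let $Y$ be the set of words of length $\omega_1$.
\end{definition}

The nodes $a_s$ are nonempty and pairwise incomparable. It follows by induction that if one word is an
initial segment of another, then the same is true of the sequences from which they are formed.
So $\val$ is well-defined and monotone, and the union of a chain of words is a word whose value is the union
of their values.

\begin{lemma}\label{words}
	The set $Y$ is closed and $\val : Y \to \cs$ is continuous.
\end{lemma}

\begin{proof}
	Continuity follows from the preceding remarks.
	Let $y$ be in the closure of $Y$, and let $w$ be the longest word which is an initial segment of $y$.
	Suppose for a contradiction that $w$ is countable, and write $y = w^\frown y'$.
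	For each $\gamma < \omega_1$, the sequence $w^\frown (y' \res \gamma)$ is an initial segment of a member of $Y$,
	so $y' \res \gamma$ is comparable with some $a_s$.
	By the maximality of $w$ it does not extend $a_s$, so it is in $A$.
	Thus $y'$ is a cofinal branch of $A$, which is impossible.
\end{proof}

\begin{definition}
	For $z \in \cs$, let $\B_z$ be the poset of all words $w \in T$ such that $\val(w) \subseteq z$,
	ordered by reverse inclusion.
\end{definition}

\begin{lemma}\label{branch}
	The poset $\B_z$ is $N$-complete. The union of a generic filter on $\B_z$ is a member $b$ of
	$[T] \cap Y$ with $\val(b) = z$.
\end{lemma}

\begin{proof}
	Let $w \in \B_z$. By Lemma \ref{tree}, $w^\frown a_s \in \B_z$ for each of the uncountably many nonempty $s$
	with $\val(w)^\frown s \subseteq z$.
	Since $A$ has countable levels, $w$ has extensions of arbitrarily large countable length.
	This implies the second statement.

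	Let $M$ be a model containing $\B_z$ and let $g$ be a captured $M$-generic filter.
	Then $w = \bigcup g$ is a word of length $\delta_M$ with $\val(w) \subseteq z$, and its proper initial segments
	are in $T$. Since $g = \pi_M[g] \in N_{\delta_M}$, also $w \in N_{\delta_M}$.
	So $w \in T$, and $w$ is a lower bound of $g$.
\end{proof}

\section{Adding a Copy of the Tree}

The second kind of forcing labels the nodes of $T$ with conditions from a given poset, in such a way that every
cofinal branch of $T$ determines a generic filter.

For this section, fix an $N$-complete poset $\R$, an $\R$-name $\dot x$ for a member of $\cs$,
and a symmetric set $\Gamma$ of pairs of incomparable members of $\seq$.
Two conditions $r$ and $r'$ are \emph{separated} if there is $(u,v) \in \Gamma$ such that
$r \Vdash u \subseteq \dot x$ and $r' \Vdash v \subseteq \dot x$.
Extensions of separated conditions are separated.
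We assume that
\begin{equation}\tag{$*$}
	\text{every condition in $\R$ has two separated extensions.}
\end{equation}
By repeatedly keeping one of the two extensions and splitting the other, we see that every condition has
infinitely many pairwise separated extensions.

\begin{definition}
	Let $\LL = \LL(\R,\dot x,\Gamma)$ be the poset of all functions $p$ satisfying:
	\begin{enumerate}
		\item $p : \bigcup \{ T_\delta : \delta \in e_p \} \to \R$, where $e_p$ is a countable subset of $\omega_1$
		which contains $0$ and has a maximum $\delta_p$;
		\item $p(\emptyset)$ is the largest element of $\R$, and $p(t) \le p(s)$ whenever $s \subseteq t$ are in $\dom(p)$;
		\item if $\delta \in e_p$ and $s, t \in T_\delta$ are distinct, then $p(s)$ and $p(t)$ are separated.
	\end{enumerate}
	Let $q \le p$ if $p \subseteq q$ and $e_q \cap (\delta_p + 1) = e_p$.
\end{definition}

Note that $|\LL| \le (|\R| + \omega_1)^\omega$.

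\begin{lemma}\label{dense}
	Let $p \in \LL$, let $\delta_p < \gamma < \omega_1$, and let $D \subseteq \R$ be dense open.
	Then there is $q \le p$ such that $\delta_q = \gamma$ and $q(t) \in D$ for all $t \in T_\gamma$.
\end{lemma}

\begin{proof}
	Let $e_q = e_p \cup \{ \gamma \}$. Each $s \in T_{\delta_p}$ has countably many extensions in $T_\gamma$.
	Assign to them pairwise separated extensions of $p(s)$ which lie in $D$.
	Nodes above distinct members of $T_{\delta_p}$ receive separated conditions because $p$ satisfies (3).
\end{proof}

The next lemma is where we use that \emph{every} node of $T_\delta$ is in $N_\delta$.

\begin{lemma}\label{limit}
	Let $\chi$ be sufficiently large, let $M \prec H(\chi)$ be a model containing $\R$ and $\LL$, and let $h$
	be a captured $M$-generic filter on $\LL$. Let $\delta = \delta_M$ and $\ell = \bigcup h$.
	Then for each $t \in T_\delta$, the chain
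	$$
	c_t = \{ \ell(s) : s \in \dom(\ell), \ s \subseteq t \}
	$$
	has a lower bound in $\R$. For any choice of such lower bounds $r_t$, the function
	$\ell \cup \{ (t,r_t) : t \in T_\delta \}$ is a lower bound of $h$ in $\LL$.
	In particular, $\LL$ is $N$-complete.
\end{lemma}

\begin{proof}
	By Lemma \ref{dense}, the set $e = \bigcup \{ e_p : p \in h \}$ is cofinal in $\delta$.
	Members of $h$ are countable, so $c_t \subseteq M$.
	By Lemma \ref{dense} again, $c_t$ meets every dense open subset of $\R$ lying in $M$.
	So the upwards closure $g_t$ of $c_t$ in $\R \cap M$ is an $M$-generic filter. Now
	$$
	\pi_M[g_t] = \{ a \in \pi_M(\R) : \exists p \in \pi_M[h] \ \exists s \in \dom(p) \
	(s \subseteq t \text{ and } p(s) \le a) \}.
	$$
	Since $t \in N_\delta$, this set is in $N_\delta$. So $g_t$ is captured and has a lower bound.

	Distinct $t, t' \in T_\delta$ have distinct restrictions to some ordinal in $e$, so $r_t$ and $r_{t'}$ are
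	separated. The other requirements for being a condition below all members of $h$ are clear.
\end{proof}

\begin{definition}
	Let $\Lambda$ be a $V$-generic filter on $\LL$. For any cofinal branch $b$ of $T$ in an extension of $V[\Lambda]$,
	let $g_b$ be the filter on $\R$ generated by $\{ p(b \res \delta_p) : p \in \Lambda \}$.
\end{definition}

By Lemma \ref{dense}, $g_b$ is $V$-generic on $\R$. So we can define $\Phi(b) = \dot x^{g_b}$.

\begin{lemma}\label{copy}
	In any extension of $V[\Lambda]$ with the same $\omega_1$, the function $\Phi$ is a homeomorphism of $[T]$
	onto a closed subset of $\cs$. For distinct $b, c \in [T]$, there is $(u,v) \in \Gamma$ such that
	$u \subseteq \Phi(b)$ and $v \subseteq \Phi(c)$.
\end{lemma}

\begin{proof}
	For each $\gamma < \omega_1$, the conditions deciding $\dot x \res \gamma$ are dense open in $\R$.
	So by Lemma \ref{dense} there is $\delta$ such that $b \res \delta$ determines $\Phi(b) \res \gamma$.
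	Hence $\Phi$ is continuous.

	Let $\delta < \omega_1$ and fix $p \in \Lambda$ with $\delta_p \ge \delta$.
	For each two distinct nodes of $T_{\delta_p}$, fix a pair in $\Gamma$ witnessing that their labels are separated.
	Let $\gamma(\delta) < \omega_1$ bound the lengths of the countably many sequences in these pairs.
	If $b \res \delta \ne c \res \delta$, then one of these pairs consists of initial segments of $\Phi(b)$ and $\Phi(c)$,
	and so $\Phi(b) \res \gamma(\delta) \ne \Phi(c) \res \gamma(\delta)$.
	This proves the last statement, and shows that $\Phi$ is injective with a continuous inverse.

	Finally, let $y$ be in the closure of the range of $\Phi$. For each $\gamma < \omega_1$, pick $b_\gamma \in [T]$
	with $\Phi(b_\gamma) \res \gamma = y \res \gamma$.
	For each $\delta$, the node $b_\gamma \res \delta$ is the same for all $\gamma \ge \gamma(\delta)$.
	So the branches $b_\gamma$ converge to some $b \in [T]$, and $\Phi(b) = y$ by continuity.
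\end{proof}

To place $\Phi(b)$ in a given definable set, it is not enough to know that $g_b$ is generic.
We also need to control the forcing which leads from $V[g_b]$ to the model containing $b$,
even though $b$ may be added after $\Lambda$ and may depend on it.

\begin{proposition}\label{key}
	Suppose that $\LL$ forces that $\dot \s$ is $N$-complete. Let $\q = \LL * \dot \s$,
	let $H$ be generic on $\q$ with first coordinate $\Lambda$, and let $b$ be a cofinal branch of $T$ in $V[H]$.
	Then $V[H]$ is a generic extension of $V[g_b]$ by an $N$-complete poset of size at most $|\q|$.
\end{proposition}

\begin{proof}
	Since $[T]$ is nonempty in $V$, we can fix a name $\dot b$ for $b$ which every condition forces to be in $[T]$.
	Let $\dot g$ be a name for $g_{\dot b}$. We verify the hypothesis of Lemma \ref{quotient}.
	Let $\theta$ be large, let $M \prec H(\theta)$ be a model containing all of these objects, and let $\delta = \delta_M$.
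	Let $h$ be a captured $M$-generic filter on $\q$ and let $r$ be a lower bound of $g_h$.

	For each $\beta < \delta$, some member of $h$ decides $\dot b \res \beta$.
	Let $t \in {}^{\delta}2$ be the union of these values.
	Its proper initial segments are in $T$, and $t \in N_\delta$ by (A). So $t \in T_\delta$.

	Let $h_0$ be the set of first coordinates of members of $h$, which is a captured $M$-generic filter on $\LL$.
	Suppose that $p \in h_0$ and $s \subseteq t$ is in $\dom(p)$.
	Some member of $h$ forces both that $p$ is in the generic filter and that $s \subseteq \dot b$.
	So $p(s) \in g_h$.
	Thus $r$ is a lower bound of the chain $c_t$ which is defined from $h_0$ in Lemma \ref{limit}.
	By that lemma, $h_0$ has a lower bound $p^*$ with $\delta_{p^*} = \delta$ and $p^*(t) = r$.
	By Lemma \ref{twostep}, $h$ has a lower bound of the form $(p^*,\dot s)$.
	This condition forces that $\dot b \res \delta = t$, and hence that $r \in \dot g$.
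\end{proof}

\section{The Forcing Iteration}

Fix an inaccessible cardinal $\kappa$ and a cardinal $\lambda \ge \kappa$ with $\lambda^{<\kappa} = \lambda$.
A set is \emph{small} if it has size less than $\kappa$.
We iterate all small $N$-complete posets with countable support, allowing each coordinate to depend on only
a small set of earlier coordinates.

\begin{definition}\label{system}
	Let $\eta \le \lambda$. A \emph{system} of length $\eta$ is a sequence
	$\langle I_\alpha, \dot \q_\alpha, D_\alpha : \alpha < \eta \rangle$ satisfying the following recursive requirements,
	where a \emph{support} is a small set $I \subseteq \eta$ such that $I_\alpha \subseteq I$ for all $\alpha \in I$:
	\begin{enumerate}
		\item $I_\alpha$ is a support and $I_\alpha \subseteq \alpha$;
		\item $\p_{I_\alpha}$ forces that $N$ is an oracle and $\dot \q_\alpha$ is a small $N$-complete poset;
		\item $D_\alpha$ is a small set of $\p_{I_\alpha}$-names for members of $\dot \q_\alpha$, and every name for a member
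		of $\dot \q_\alpha$ is forced to be equal to one of them;
		\item if $I$ is a support or $I = \eta$, then $\p_I$ consists of the functions $p$ whose domain is a countable
		subset of $I$, with $p(\alpha) \in D_\alpha$ for all $\alpha \in \dom(p)$;
		\item $q \le p$ if $\dom(p) \subseteq \dom(q)$ and for all $\alpha \in \dom(p)$,
		$q \res I_\alpha$ forces in $\p_{I_\alpha}$ that $q(\alpha) \le p(\alpha)$.
	\end{enumerate}
\end{definition}

A union of fewer than $\kappa$ supports is a support, and $I_\alpha \cup \{ \alpha \}$ is a support.
So every small subset of $\eta$ is contained in a support.

\begin{lemma}\label{basic}
	For any system of length $\eta$ and any support $I$:
	\begin{enumerate}
		\item $\p_I$ is small, and is a complete suborder of $\p_\eta$ and of $\p_J$ for every support $J \supseteq I$;
		\item if $I_\alpha = I$, then $\p_{I \cup \{ \alpha \}}$ has a dense subset isomorphic to $\p_I * \dot \q_\alpha$;
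		\item $\p_\eta$ is $\kappa$-c.c.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(1) Smallness follows from the inaccessibility of $\kappa$.
	Restriction to $I$ preserves the order, and if $q \in \p_I$ is below $p \res I$, then
	$q \cup (p \res (\eta \setminus I))$ is a common extension of $p$ and $q$.
	(2) Take the conditions which have $\alpha$ in their domain.
	(3) Given $\kappa$-many conditions, we may assume that their domains form a $\Delta$-system.
	There are fewer than $\kappa$ possible restrictions to the root, so two of the conditions agree on it.
	Their union is a common extension.
\end{proof}

\begin{lemma}\label{iteration}
	Let $I \subseteq J$ be supports. Then $\p_J$ is $N$-complete, and for every $V$-generic filter $H$ on $\p_I$,
	the poset $\p_J / H$ is $N$-complete in $V[H]$.
\end{lemma}

\begin{proof}
	Let $\chi$ be large and let $M \prec H(\chi)$ be a model containing the system, $I$, and $J$.
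	Let $h$ be a captured $M$-generic filter on $\p_J$ and let $r \in \p_I$ be a lower bound of
	$\{ p \res I : p \in h \}$.
	We find a lower bound $q$ of $h$ with $q \res I = r$.
	The case $I = \emptyset$ then shows that $\p_J$ is $N$-complete for every support $J$,
	and the general case gives the second statement by Lemma \ref{quotient}.

	The domain of $q$ will be $\dom(r) \cup ((M \cap J) \setminus I)$, which contains the domain of every member of $h$.
	Let $q \res I = r$. We define the other values by recursion, maintaining that
	$$
	q \res I_\alpha \Vdash q(\alpha) \le p(\alpha) \text{ for all $p \in h$ with $\alpha \in \dom(p)$.}
	$$
	For $\alpha \in I$ this holds by the choice of $r$, since $I_\alpha \subseteq I$.
	Let $\alpha \in (M \cap J) \setminus I$ and suppose that $q \res \alpha$ is defined.
	Then $q \res I_\alpha$ is a lower bound of $\{ p \res I_\alpha : p \in h \}$. The set
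	$$
	\{ (p \res I_\alpha, p(\alpha)) : p \in h, \ \alpha \in \dom(p) \}
	$$
	is an $M$-generic filter on $\p_{I_\alpha} * \dot \q_\alpha$, and it is captured by (A).
	Lemma \ref{twostep} provides a name $q(\alpha) \in D_\alpha$ as required.
\end{proof}

\begin{lemma}\label{full}
	There is a system of length $\lambda$ with the following property.
	Whenever $I$ is a support, $H$ is $V$-generic on $\p_I$, and $\R$ is a small $N$-complete poset in $V[H]$,
	there are $\lambda$-many $\alpha$ such that $I_\alpha = I$ and $\dot \q_\alpha^H$ is isomorphic to $\R$ in $V[H]$.
\end{lemma}

\begin{proof}
	Given a system of length $\beta < \lambda$, a \emph{task} is a pair $(I,\dot \R)$, where $I \subseteq \beta$ is a support
	and, for some $\mu < \kappa$, $\dot \R$ is a nice $\p_I$-name for a subset of $\mu \times \mu$ which is forced to be
	the ordering of an $N$-complete poset.
	By Lemmas \ref{iteration} and \ref{distributive}, $\p_I$ forces that $N$ is an oracle.
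	Members of $\dot \R$ are named by functions from antichains of $\p_I$ into $\mu$, so there is a small set of
	names as in Definition \ref{system}(3). Thus any task can be used at any stage $\alpha \ge \beta$.

	Partition $\lambda$ into sets $K_{\beta,i}$ of size $\lambda$, for $\beta, i < \lambda$.
	Once the first $\beta$ stages are defined, list their tasks in order type $\lambda$, allowing repetitions.
	This is possible because $\lambda^{<\kappa} = \lambda$.
	At a stage $\alpha \in K_{\beta,i}$, use the $i$-th task of this list if $\beta \le \alpha$, and otherwise use the
	empty support and the trivial poset.

	Since $\mathrm{cf}(\lambda) \ge \kappa$, every support is bounded in $\lambda$, so every task is used
	$\lambda$-many times. Given $I$, $H$, and $\R$, take a name for a copy of $\R$ on some $\mu < \kappa$,
	and modify it to name the trivial poset whenever it does not name an $N$-complete poset on $\mu$.
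	This gives a task as required.
\end{proof}

For the rest of the article, fix such a system, let $\p = \p_\lambda$, and let $G$ be a generic filter on $\p$.
For a support $I$, let $G_I = G \cap \p_I$.

\begin{lemma}\label{cardinals}
	Every $\omega_1$-sequence of members of $V$ in $V[G]$ lies in $V[G_I]$ for some support $I$.
	The poset $\p$ adds no countable sequences of ordinals, and it forces \textsf{CH},
	$\omega_2 = \kappa$, and $2^{\omega_1} = \lambda$.
\end{lemma}

\begin{proof}
	The first statement follows from the $\kappa$-c.c., and then Lemmas \ref{iteration} and \ref{distributive} show that
	no countable sequences are added. So $\omega_1$ and \textsf{CH} are preserved.
	For each $\omega_1 \le \mu < \kappa$, the $\sigma$-closed poset $\mathrm{Col}(\omega_1,\mu)$ is used at some stage,
	so $\kappa = \omega_2$ in $V[G]$.
	The poset for adding a Cohen subset of $\omega_1$ is used $\lambda$-many times, and
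	there are only $\lambda$-many nice names for subsets of $\omega_1$.
\end{proof}

The next result takes the place of the factor lemma in Solovay's argument.

\begin{proposition}\label{factor}
	Let $J$ be a support and let $H \in V[G]$ be $V$-generic on $\p_J$.
	Suppose that for some support $I$, $V[G_I]$ is a generic extension of $V[H]$ by a small $N$-complete poset.
	Then in some generic extension of $V[G]$ there is a $V$-generic filter $G^* \supseteq H$ on $\p$ such that
	$V[G^*]$ and $V[G]$ have the same subsets of $\omega_1^V$.
\end{proposition}

\begin{proof}
	Lemmas \ref{full} and \ref{basic}(2) have the following two consequences.
	\begin{enumerate}
		\item[(a)] If $K$ is a support, $F$ is $V$-generic on $\p_K$, and $W$ is a generic extension of $V[F]$ by a small
		$N$-complete poset, then $W = V[F']$ for some support $K' \supseteq K$ and some $V$-generic filter
		$F' \supseteq F$ on $\p_{K'}$.
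		\item[(b)] If $K$ is a support and $\s$ is a small $N$-complete poset in $V[G_K]$, then there are a support
		$K' \supseteq K$ and a $V[G_K]$-generic filter $k$ on $\s$ such that $V[G_K][k] = V[G_{K'}]$.
	\end{enumerate}

	Pass to a generic extension of $V[G]$ in which the supports can be listed as $\langle K_n : n < \omega \rangle$.
	We define increasing sequences of supports $I_n$ and $J_n$ and an increasing sequence of $V$-generic filters
	$H_n$ on $\p_{J_n}$ such that
	$$
	V[H_n] = V[G_{I_n}] \quad \text{and} \quad K_n \subseteq I_{n+1} \cap J_{n+1}.
	$$
	Let $I_0 = I$, and obtain $J_0 \supseteq J$ and $H_0 \supseteq H$ from (a).

	Suppose that stage $n$ is complete, and let $I' = I_n \cup K_n$.
	By Lemma \ref{iteration}, $V[G_{I'}]$ is a generic extension of $V[H_n]$ by a small $N$-complete poset.
	By (a), $V[G_{I'}] = V[H']$ for some support $J' \supseteq J_n$ and some generic $H' \supseteq H_n$ on $\p_{J'}$.
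	Let $J_{n+1} = J' \cup K_n$.
	By Lemma \ref{iteration} again, $\p_{J_{n+1}} / H'$ is a small $N$-complete poset in $V[G_{I'}]$.
	Applying (b) to it, we get a support $I_{n+1} \supseteq I'$ and a $V$-generic filter $H_{n+1} \supseteq H'$ on
	$\p_{J_{n+1}}$ such that $V[H_{n+1}] = V[G_{I_{n+1}}]$.

	Let $G^* = \bigcup_n H_n$, which is a filter on $\p$.
	A maximal antichain of $\p$ in $V$ is small, so it is a maximal antichain of some $\p_{J_n}$ and meets $H_n$.
	Hence $G^*$ is $V$-generic, and $G^* \cap \p_{J_n} = H_n$ for all $n$.
	By Lemma \ref{cardinals}, applied to both $G$ and $G^*$, a subset of $\omega_1^V$ lies in either of the two
	extensions exactly when it lies in some $V[H_n] = V[G_{I_n}]$.
\end{proof}

\section{The Main Theorem}

We now show that $V[G]$ has the remaining properties listed in the main theorem.

\begin{thm}\label{strong}
	In $V[G]$, $T$ is a strong Kurepa tree.
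\end{thm}

\begin{proof}
	Let $z \in \cs$ and fix a support $I$ with $z \in V[G_I]$.
	By Lemma \ref{branch}, $\B_z$ is a small $N$-complete poset in $V[G_I]$.
	By Lemma \ref{full}, $V[G]$ contains a $V[G_I]$-generic filter on it, and hence some $b \in [T] \cap Y$ with $\val(b) = z$.
	So by Lemma \ref{words}, the set $[T] \cap Y$ is closed and strong.
	By Lemma \ref{extend}, $[T]$ is strong. In particular, $|[T]| = 2^{\omega_1}$.
\end{proof}

\begin{thm}\label{dichotomy}
	In $V[G]$, let $X \subseteq \cs$ be in $\LP$ and let $E$ be an open graph on $X$.
	Then either $X$ is a union of $\omega_1$-many independent sets, or $X$ contains a clique which is
	closed in $\cs$ and homeomorphic to $[T]$.
\end{thm}

\begin{proof}
	Fix a formula $\varphi$, a set $z \subseteq \omega_1$, and an ordinal $\zeta$ such that
	$$
	X = \{ x \in \cs : \LP \models \varphi(x,z,\zeta) \}.
	$$
	Let $\Gamma$ be the set of pairs $(u,v)$ of incomparable members of $\seq$ such that
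	$(O_u \cap X) \times (O_v \cap X) \subseteq E$.
	Two members of $X$ are related by $E$ exactly when they have initial segments forming a pair in $\Gamma$.
	By Lemma \ref{cardinals}, fix a support $I$ such that $z$ and $\Gamma$ are in $W = V[G_I]$.

	Call a downwards closed set $S \subseteq \seq$ \emph{free} if $(S \times S) \cap \Gamma = \emptyset$.
	In this case $[S] \cap X$ is independent.
	Since $\kappa$ is inaccessible in $W$, the collection of free sets in $W$ has size at most $\omega_1$ in $V[G]$.
	So if every member of $X$ is a cofinal branch of a free set in $W$, then the first alternative holds.
	Assume that $x \in X$ is not such a branch.

	Fix a $\p_I$-name $\dot z$ for $z$. Choose a support $J \supseteq I$, a $\p_J$-name $\dot x$ for $x$, and a condition
	$p \in G_J$ such that over $V$,
	$$
	p \Vdash_\p \text{``}\LP \models \varphi(\dot x,\dot z,\zeta)\text{''}.
	$$
	In $W$, we regard $\dot x$ as a $\p_J / G_I$-name.
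	By extending $p$ within $G_J$, we may assume that $p$ forces in $\p_J / G_I$ that $\dot x$ is a member of $\cs$
	which is not a cofinal branch of any free set in $W$.
	Let $\R$ be the part of $\p_J / G_I$ below $p$. By Lemma \ref{iteration}, $\R$ is $N$-complete in $W$.

	We check assumption ($*$) of Section 5 in $W$. For $r \in \R$, let
	$$
	S_r = \{ u \in \seq : \exists r' \le r \ (r' \Vdash u \subseteq \dot x) \}.
	$$
	As $\R$ adds no countable sequences, $r$ forces that $\dot x \in [S_r]$. So $S_r$ is not free,
	which means that $r$ has two separated extensions.

	By Lemma \ref{limit}, $\LL = \LL(\R,\dot x,\Gamma)$ is a small $N$-complete poset in $W$.
	By Lemma \ref{full}, there are a support $I' \supseteq I$ and a $W$-generic filter $\Lambda$ on $\LL$ such that
	$W[\Lambda] = V[G_{I'}]$.
	Define $g_b$ and $\Phi(b)$ from $\Lambda$ for all $b \in [T]$ in $V[G]$.
	By Lemma \ref{copy}, the second alternative holds provided that the range of $\Phi$ is a subset of $X$.

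	So let $b \in [T]$, and fix a support $K \supseteq I'$ with $b \in V[G_K]$.
	By Lemma \ref{iteration}, $V[G_K]$ is a generic extension of $W$ by a small poset $\LL * \dot \s$, where $\dot \s$ is
	forced to be $N$-complete.
	By Proposition \ref{key} applied in $W$, $V[G_K]$ is a generic extension of $W[g_b]$ by a small $N$-complete poset.
	The filter $g_b$ generates a $V$-generic filter $H$ on $\p_J$ such that $G_I \cup \{ p \} \subseteq H$,
	$V[H] = W[g_b]$, and $\dot x^H = \Phi(b)$.

	Let $G^* \supseteq H$ be given by Proposition \ref{factor}.
	Then $p \in G^*$, $\dot z^{G^*} = z$, and $\dot x^{G^*} = \Phi(b)$.
	So $\varphi(\Phi(b),z,\zeta)$ holds in the model $\LP$ of $V[G^*]$.
	This model is equal to the model $\LP$ of $V[G]$. Hence $\Phi(b) \in X$.
\end{proof}

\begin{corollary}\label{psp}
	In $V[G]$, every $X \subseteq \cs$ in $\LP$ of size greater than $\omega_1$ contains a closed copy of $[T]$
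	and is strong.
\end{corollary}

\begin{proof}
	Apply Theorem \ref{dichotomy} to the complete graph on $X$, whose independent sets have at most one element.
	The resulting closed copy of $[T]$ is strong by Theorem \ref{strong}, so $X$ is strong by Lemma \ref{extend}.
\end{proof}

\begin{corollary}\label{alltrees}
	In $V[G]$, let $S$ be a tree of height and size $\omega_1$ with more than $\omega_1$-many cofinal branches.
	Then $[S]$ is strong. In particular, every Kurepa tree is strong.
\end{corollary}

\begin{proof}
	We may assume that the underlying set of $S$ is $\omega_1$.
	The set $X$ of characteristic functions of cofinal branches of $S$ is in $\LP$.
	The intersection of a branch with a given countable set of nodes is determined by any sufficiently high node
	of the branch, so the natural bijection between $[S]$ and $X$ is a homeomorphism.
	Now apply Corollary \ref{psp}.
\end{proof}

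Together with Lemmas \ref{basic} and \ref{cardinals}, this completes the proof of the main theorem.
An inaccessible cardinal remains inaccessible in $L$, where $\Diamond$ holds.
So Theorem \ref{lower} gives the following.

\begin{corollary}
	The following are equiconsistent:
	\begin{enumerate}
		\item there is an inaccessible cardinal;
		\item \textsf{CH} holds, there is a Kurepa tree, and every subset of $\cs$ in $\LP$ of size greater than
		$\omega_1$ is strong.
	\end{enumerate}
\end{corollary}

\section{Remarks and Open Problems}

By Corollary \ref{alltrees}, in $V[G]$ a tree of height and size $\omega_1$ has either at most $\omega_1$-many
or exactly $2^{\omega_1}$-many cofinal branches. For $\lambda > \kappa$, this is the conclusion of Shelah and Jin
mentioned in the introduction.
Every strong Kurepa tree has an Aronszajn subtree (\cite[Corollary 2.11]{krueger}),
so $V[G]$ also satisfies Komj\'{a}th's conclusion.

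The classical Baire space can be mapped continuously onto each of its nonempty closed subsets.
One might therefore hope to improve Corollary \ref{psp} by allowing any nonempty closed set as the target.
L\"{u}cke and Schlicht \cite{lucke} showed that under \textsf{CH} some nonempty closed subset of
${}^{\omega_1}\omega_1$ is not a continuous image of ${}^{\omega_1}\omega_1$.
A diagonal argument shows that no other domain does better, not even $[T]$.

\begin{proposition}
	Assume \textsf{CH}. For every $X \subseteq \cs$, there is a nonempty closed set $Z \subseteq \cs$ which is
	not a continuous image of $X$.
\end{proposition}

\begin{proof}
	List all pairs of members of $\seq$ as $\langle (u_\xi,v_\xi) : \xi < \omega_1 \rangle$.
	Call a nonempty $s \in \seq$ \emph{bad} if for some $y \in X$,
	$$
	s = \bigcup \{ v_\xi : \xi < \dom(s), \ s(\xi) = 1, \ u_\xi \subseteq y \}.
	$$
	Let $Z$ be the set of members of $\cs$ with no bad initial segment.
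	Then $Z$ is closed and contains the constant function with value $0$.

	Suppose that $F : X \to Z$ is continuous and surjective.
	Define $x \in \cs$ by letting $x(\xi) = 1$ exactly when $F[O_{u_\xi} \cap X] \subseteq O_{v_\xi}$.
	If $x \res \delta$ were bad, as witnessed by $y$, then it would be an initial segment of $F(y) \in Z$.
	So $x \in Z$, and we can fix $y \in X$ with $F(y) = x$.
	By continuity, $x = \bigcup \{ v_\xi : x(\xi) = 1, \ u_\xi \subseteq y \}$.
	Hence $y$ witnesses that $x \res \delta$ is bad for club many $\delta$, which is a contradiction.
\end{proof}

When $2^{\omega_1} = \omega_2$, Lemma \ref{luzin} shows that some definability assumption is needed in
Corollary \ref{psp}.
On the other hand, Miller \cite{miller} proved that in the Sacks model every set of reals of size continuum
can be mapped continuously onto the unit interval.

\begin{question}
	Is it consistent with \textsf{CH} that every subset of $\cs$ of size $2^{\omega_1}$ is strong?
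\end{question}

Krueger's forcing can produce a continuous \emph{bijection} from the branch space of a Kurepa tree onto $\cs$
(\cite{krueger}). Our surjections are far from injective.

\begin{question}
	Is it consistent that Kurepa trees exist and that the branch space of each of them has a closed subset
	which admits a continuous bijection onto $\cs$?
\end{question}

Finally, our arguments rely on the existence of generic filters over countable models.
We do not know whether anything similar is possible at the successor of a singular cardinal.

\begin{question}
	Is it consistent that for some singular cardinal $\mu$ there is a $\mu^+$-Kurepa tree, and the branch space
	of every $\mu^+$-Kurepa tree can be mapped continuously onto ${}^{\mu^+}2$?
\end{question}

\end{document}
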